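\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.4in,right=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Supermodular spectral functions of principal submatrices:\\
an elementary proof and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedland and Gaubert proved that $I\mapsto\tr f(A[I])$ is supermodular
whenever $f'$ is operator monotone on an interval containing the spectrum of
the hermitian matrix $A$. We obtain this theorem by summing the tangent line
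inequality for $f$. The proof needs no result of Loewner theory, no
determinantal inequality, and no differentiation or integration of matrix
functions. It also identifies the exact hypothesis in each dimension:
supermodularity holds for all $m\times m$ matrices if and only if $f'$ is
monotone of order $m-1$.
\end{abstract}

\section{Introduction and statement of the main result}

Write $[m]:=\{1,\dots,m\}$. A set function $w:2^{[m]}\to\R$ is
\emph{supermodular} when
\begin{equation}\label{e-super}
w(I)-w(I\cap J)\leq w(I\cup J)-w(J)\qquad\text{for all } I,J\subset[m],
\end{equation}
and \emph{submodular} when the reverse inequalities hold. Adding a multiple of
the cardinality to $w$ affects neither property.

Throughout, $\cE\subset\R$ is an interval with nonempty interior $\cE^\circ$,
and $\rH_m(\cE)$ is the set of $m\times m$ hermitian matrices with spectrum in
$\cE$. We write $X\preceq Y$ when $Y-X$ is nonnegative definite. A real
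function $g$ on $\cE^\circ$ is \emph{monotone of order $r$} if $X\preceq Y$
implies $g(X)\preceq g(Y)$ for $X,Y\in\rH_r(\cE^\circ)$. It is \emph{operator
monotone} if this holds for every $r$. The principal submatrix of $A$ with rows
and columns in $I$ is denoted by $A[I]$. Its eigenvalues lie between the extreme
eigenvalues of $A$. By convention, $\tr f(A[\emptyset])=0$.

Our purpose is to give a simple proof of the following result
\cite[Theorem~1]{FG}.

\begin{theo}[Friedland and Gaubert]\label{t-main}
Let $f:\cE\to\R$ be continuous, and suppose that $f$ has an operator monotone
derivative $g$ on $\cE^\circ$. If $A\in\rH_m(\cE)$, then
$w(I):=\tr f(A[I])$ is a supermodular function of $I\subset[m]$.
\end{theo}

The case $\cE=(0,\infty)$ was found independently by Audenaert, Hiai and Petz
\cite[Theorem~4.1]{AHP}. Both papers use Loewner's integral representation of
$g$ to reduce the statement to the classical inequality
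\begin{equation}\label{e-det}
\det A[I\cup J]\,\det A[I\cap J]\leq\det A[I]\,\det A[J],
\qquad A\in\rH_m((0,\infty)).
\end{equation}

The work closest to ours is that of Sagnol \cite[Proposition~2.3]{Sag}. For
$\cE=[0,\infty)$, and up to the sign of $f$, he showed that
\[
\tr f(X+Z)+\tr f(Y+Z)\leq\tr f(X+Y+Z)+\tr f(Z),\qquad X,Y,Z\succeq0 .
\]
He appeals to Loewner's theorem for the analyticity of $f$, computes the
Fr\'echet derivative of $X\mapsto\tr f(X)$, and determines its sign along a
segment. Principal submatrices are related to such sums by the standard fact
that $Z^*Z$ and $ZZ^*$ have the same nonzero eigenvalues. This fact is used in
the present context by Bilmes, Bhatt and Das \cite[\S3]{BBD}, who also give an
approximate form of the theorem. Together with Sagnol's inequality, it yields
Theorem~\ref{t-main} on the half-line, and this is the shortest earlier route
that we know.

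We borrow that fact, and Sagnol's idea of comparing $g$ along two parallel
segments. The simplification is that the analysis along these segments can be
dispensed with. If one segment is shifted by one step against the other, the
increments of $\tr f$ can be compared directly by the tangent line inequality,
known for traces as Klein's inequality, and the resulting sum telescopes. The
hypothesis on $g$ is used only through its definition, no regularity of $g$ has
to be established, and the interval is arbitrary. Inequality~\eqref{e-det} is
obtained as the special case $f=-\log$.

The same argument gives a sharper statement.

\begin{theo}\label{t-order}
Let $m\geq2$, and let $f:\cE\to\R$ be continuous, with derivative $g$ on
$\cE^\circ$. Then $I\mapsto\tr f(A[I])$ is supermodular for every
$A\in\rH_m(\cE)$ if and only if $g$ is monotone of order $m-1$.
\end{theo}

When all sizes $m$ are allowed at once, the necessity of operator monotonicity
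is stated in \cite[\S3]{BBD}. It is credited there to Lewin and Sabin \cite{LS},
who characterized the functions giving rise to a monotone relative entropy. We
have not seen the statement for a fixed $m$ elsewhere.

The proof of Theorem~\ref{t-main} is entirely contained in \S2. In \S3 we prove
Theorem~\ref{t-order}, and in \S4 we apply it to power functions.

\section{Proof of Theorem~\ref{t-main}}

We first recall Klein's inequality (see, e.g., \cite{Car}), with its proof.

\begin{lemma}\label{l-klein}
If $f$ is convex on $\cE^\circ$, with derivative $g$, and if
$X,Y\in\rH_m(\cE^\circ)$, then
\[
\tr g(X)(Y-X)\leq\tr f(Y)-\tr f(X)\leq\tr g(Y)(Y-X).
\]
\end{lemma}

\begin{proof}
Let $Xu=xu$ with $\|u\|=1$. Since $f$ lies above its tangent at $x$, we have
$f(Y)\succeq f(x)\Id+g(x)(Y-x\Id)$, and so
$u^*f(Y)u\geq u^*f(X)u+u^*g(X)(Y-X)u$. Summing over an orthonormal eigenbasis
of $X$ gives the first inequality. Exchanging $X$ and $Y$ gives the second.
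\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Since $g$ is nondecreasing, $f$ is convex. By continuity of $f$, we may suppose
that the spectrum of $A$ lies in $\cE^\circ$: replace $A$ by
$(1-\varepsilon)A+\varepsilon a\Id$ with $a\in\cE^\circ$, and let
$\varepsilon\searrow0$. Let $c$ be the least eigenvalue of $A$. Replacing $A$
by $A-c\Id$, $\cE$ by $\cE-c$ and $f(t)$ by $f(t+c)-f(c)$ only subtracts
$|I|f(c)$ from $w(I)$. So we may also suppose that $c=0$ and $f(0)=0$.

For $K\subset[m]$, let $Z_K$ be the matrix formed by the columns $z_i$,
$i\in K$, of $A^{1/2}$. The matrices $A[K]=Z_K^*Z_K$ and
$M_K:=Z_KZ_K^*=\sum_{i\in K}z_iz_i^*$ have the same nonzero eigenvalues,
counted with multiplicity. Hence
\begin{equation}\label{e-gram}
w(K)=\tr f(M_K).
\end{equation}

Fix $I,J\subset[m]$ and an integer $n\geq2$, and set
\[
D:=\tfrac1n M_{I\setminus J},\qquad X_k:=M_{I\cap J}+kD,\qquad
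Y_k:=M_J+kD\qquad(0\leq k\leq n).
\]
Then $0\preceq X_k\preceq Y_k\preceq A$, so all these matrices belong to
$\rH_m(\cE^\circ)$, and $g(X_k)\preceq g(Y_k)$. As $D\succeq0$, this gives the
middle inequality in
\[
\tr f(X_k)-\tr f(X_{k-1})\;\leq\;\tr g(X_k)D\;\leq\;\tr g(Y_k)D
\;\leq\;\tr f(Y_{k+1})-\tr f(Y_k),
\]
where $0<k<n$. The outer two come from Lemma~\ref{l-klein}. Summing over $k$,
we get
\[
\tr f(M_I-D)-\tr f(M_{I\cap J})\leq\tr f(M_{I\cup J})-\tr f(M_J+D).
\]
Let $n\to\infty$. Then $D\to0$, and by~\eqref{e-gram} the limit
is~\eqref{e-super}.
\end{proof}

\section{Matrices of a fixed size}

\begin{proof}[Proof of Theorem~\ref{t-order}]
Suppose that $g$ is monotone of order $m-1$. Then $g$ is nondecreasing, and
the only other use of monotonicity in \S2 is the inequality
$g(X_k)\preceq g(Y_k)$. There, $A$ has a null vector $e\neq0$, and
$0\preceq X_k\preceq Y_k\preceq A$ forces $X_ke=Y_ke=0$. Thus $g(X_k)$ and
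$g(Y_k)$ agree on $\C e$, and it is enough to compare them on the invariant
subspace $e^\perp$, which has dimension $m-1$. So the proof in \S2 applies.

Conversely, suppose that supermodularity holds for every $A\in\rH_m(\cE)$.
The choice
$A=\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)\oplus a\Id_{m-2}$,
$I=\{1\}$, $J=\{2\}$ gives $2f(a)\leq f(a+b)+f(a-b)$ whenever $a\pm b\in\cE$.
Hence the continuous function $f$ is convex, and its derivative $g$ is
therefore continuous.

Let $X\preceq Y$ belong to $\rH_{m-1}(\cE^\circ)$. One can pass from $X$ to $Y$
by adding nonnegative definite matrices of rank one, one at a time, without
leaving $\rH_{m-1}(\cE^\circ)$. So it suffices to treat the case $Y=X+vv^*$.
Normalizing as in \S2, we may suppose that the least eigenvalue of $X$ is $0$
and that $f(0)=0$. Then $X$ has rank at most $m-2$, and so
$X=\sum_{i=1}^{m-2}z_iz_i^*$ for some $z_i\in\C^{m-1}$.

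Given $u\in\C^{m-1}$ and $\varepsilon>0$, put $z_{m-1}:=v$ and
$z_m:=\sqrt\varepsilon\,u$. Let $Z$ be the matrix with columns
$z_1,\dots,z_m$, and let $A:=Z^*Z$. The eigenvalues of $A$ are $0$ and those
of $ZZ^*=Y+\varepsilon uu^*$, so $A\in\rH_m(\cE^\circ)$ for small
$\varepsilon$. As in~\eqref{e-gram}, we have
$\tr f(A[K])=\tr f(\sum_{i\in K}z_iz_i^*)$. Inequality~\eqref{e-super} with
$I=[m]\setminus\{m-1\}$ and $J=[m-1]$ now reads
\[
\tr f(X+\varepsilon uu^*)-\tr f(X)\leq\tr f(Y+\varepsilon uu^*)-\tr f(Y).
\]
By Lemma~\ref{l-klein}, the left side is at least $\varepsilon\,u^*g(X)u$ and
the right side is at most $\varepsilon\,u^*g(Y+\varepsilon uu^*)u$. Dividing by
$\varepsilon$ and letting $\varepsilon\searrow0$, we obtain
$u^*g(X)u\leq u^*g(Y)u$. Since $u$ is arbitrary, $g(X)\preceq g(Y)$.
\end{proof}

\section{Examples and further comments}

We take $\cE=(0,\infty)$ and consider $T_p(I):=\tr\,(A[I])^p$. This function is
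submodular for $0\leq p\leq1$ and supermodular for $1\leq p\leq2$
\cite[Corollary~2]{FG}. Theorem~\ref{t-order} settles the remaining exponents.

\begin{example}
For $m=2$, the condition in Theorem~\ref{t-order} is the convexity of $f$.
Hence $T_p$ is supermodular for $p<0$ and for $p>2$, as stated in
\cite[Table~1]{FG}.
\end{example}

\begin{example}
Let $m\geq3$. Monotonicity of order $m-1$ implies monotonicity of order $2$,
and a smooth function $g$ that is monotone of order $2$ satisfies
$2g'g'''\geq3(g'')^2$; see \cite{Don}. For $g(t)=\pm pt^{p-1}$,
\[
2g'(t)g'''(t)-3g''(t)^2=p^3(p-1)^2(2-p)\,t^{2p-6},
\]
which is negative if $p<0$ or $p>2$. For every such $p$, there is therefore an
$m\times m$ positive definite matrix for which $T_p$ is not supermodular, and
one for which it is not submodular. The first of these failures was shown in
\cite[\S6]{FG} for $p=-1$ and $2<p<3$, and the second for $p<0$, $p>3$ and $p$
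near $2$.
\end{example}

\end{document}
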